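\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{White's theorem for isolated toric singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the isolated $\Q$--Gorenstein toric singularities of dimension $n\ge5$ whose minimal log--discrepancy exceeds $(n-1)/2$. They form five series. In particular, the theorem of White, in the form given to it by Batyrev and Hofscheier, extends from simplices to all lattice polytopes with basic facets. We also bound the minimal log--discrepancy in terms of the rank $\rho$ of the class group. For $\rho=1,2,3$ its largest asymptotic ratio to the dimension is exactly $1/2$, $1/3$ and $2/7$. Thus the inequality of Mukai holds for these singularities when $\rho\le2$ and fails for $\rho=3$. As $\rho$ grows, it fails by an unbounded factor.
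\end{abstract}
\maketitle

\section{Introduction}

Let $N\cong\Z^n$ be a lattice and let $\sigma\subset N_\R$ be a strictly convex rational polyhedral cone of dimension $n$, with primitive ray generators $v_1,\ldots,v_m$. A cone is \emph{basic} if its generators are part of a lattice basis. A lattice polytope $\Delta$ is basic if the cone over $\Delta\times\{1\}$ is basic. We call $\sigma$ \emph{isolated} if it is not basic but all its proper faces are. This means that the affine toric variety $X$ of $\sigma$ has an isolated singular point. The divisor class group of $X$ has rank $\rho=m-n$.

The variety $X$ is \emph{$\Q$--Gorenstein} if some linear form $\ell$ equals $1$ on all $v_i$, and \emph{Gorenstein} if moreover $\ell(N)\subset\Z$. Its \emph{minimal log--discrepancy} is then
\[
 \mld(X)=\min\{\ell(v):v\in\mathrm{Int}(\sigma)\cap N\}.
\]
For the cone over $\Delta$ this is the least $k\geq1$ such that $k\Delta$ has an interior lattice point.

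White \cite{White} proved that an empty lattice tetrahedron lies between two neighbouring lattice planes. This is equivalent to the classification of three--dimensional terminal cyclic quotient singularities \cite{MS,Reid}. Batyrev and Hofscheier extended it to all odd dimensions by means of the following notion.

\begin{definition}
The \emph{Cayley polytope} $\Delta_1*\dots*\Delta_d$ of lattice polytopes $\Delta_i\subset\R^k$ is the convex hull of the sets $\{e_i\}\times\Delta_i$ in $\R^d\times\R^k$.
\end{definition}

\begin{theorem}[\cite{BH}]\label{thm:BH}
Let $\Delta$ be a $(2d-1)$--dimensional lattice simplex with basic facets. Then $(d-1)\Delta$ has no interior lattice point if and only if $\Delta$ is a Cayley polytope of $d$ segments.
\end{theorem}

This theorem concerns cones which are simplicial and Gorenstein. We ask what happens for an arbitrary isolated toric singularity, and we split the question in two:
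\begin{enumerate}
\item Which singularities satisfy $\mld(X)>(n-1)/2$? For $n=3$ these are the terminal ones.
\item How far can $\sigma$ be from simplicial when $\mld(X)$ is a fixed fraction of $n$?
\end{enumerate}

We write $\frac1r(a_1,\ldots,a_n)$, with $r\geq 2$, for cyclic quotient singularities. We write $X(w_0,\ldots,w_n)$ for the toric variety whose cone has $n+1$ generators which generate $N$ and satisfy $\sum w_iv_i=0$. The symbol $(\pm1)^k$ stands for $k$ copies of the pair $1,-1$.

\begin{theorem}\label{thm:class}
Let $X$ be an isolated $\Q$--Gorenstein toric singularity of dimension $n\ge5$. Then $\mld(X)>(n-1)/2$ if and only if $X$ occurs in the following list:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{clll}
 &n&X&\mld(X)\\ \hline
\mathrm{(i)}&2d&\frac1r(b_1,-b_1,\ldots,b_d,-b_d)&d\\
\mathrm{(ii)}&2d+1&\frac1r(1,b_1,-b_1,\ldots,b_d,-b_d)&d+\frac1r\\
\mathrm{(iii)}&2d&\frac1r(2,-1,b_2,-b_2,\ldots,b_d,-b_d),\ r\text{ odd}&d-\frac12+\frac1{2r}\\
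\mathrm{(iv)}&2d+1&X\bigl((\pm1)^{d+1}\bigr)&d+1\\
\mathrm{(v)}&2d&X\bigl(p+q,-p,-q,(\pm1)^{d-1}\bigr)&d
\end{array}
\]
Here the $b_i$ are prime to $r$, and $p,q$ are coprime positive integers.
\end{theorem}

Series (i) is the one found in \cite{BH}. Series (iv) consists of the cones over the Segre varieties $\PP^d\times\PP^d$. For polytopes we obtain Theorem~\ref{thm:BH} without the assumption that $\Delta$ is a simplex.

\begin{theorem}\label{thm:polytope}
Let $\Delta$ be a lattice polytope of dimension $2d-1\ge5$ with basic facets. Then the following are equivalent:
\begin{enumerate}
\item $(d-1)\Delta$ has no interior lattice point.
\item $\Delta$ is a Cayley polytope of $d$ lattice polytopes.
\item Either $\Delta$ is a Cayley polytope of $d$ segments, or for coprime $p,q>0$
\[
 \Delta\cong\conv(0,e_1,e_2)*[0,e_3]*\dots*[0,e_d]*[0,(p,q,1,\ldots,1)].
\]
\end{enumerate}
\end{theorem}

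\begin{remark}
For $n=3$ the list of Theorem~\ref{thm:class} is the known list of terminal toric points. For $n=4$ it is incomplete. The Cayley polytope of two basic triangles without parallel edges gives $\rho=2$ and $\mld=2$; compare the theorem of Howe \cite{Scarf}. Borisov \cite{Bor1} showed that in each fixed dimension the simplicial toric singularities with a lower bound on their discrepancies form finitely many series. In \cite{Bor2} he related series of quotient singularities to integral ratios of factorials. Series (v) corresponds to the binomial coefficients in Bober's classification \cite{Bober} of such ratios, which we do not use.
\end{remark}

The second question has a natural candidate for an answer, namely
\begin{equation}\label{eq:mukai}
 \mld(X)\le\frac{n+\rho}{\rho+1}.
\end{equation}
For the cone over a smooth Fano variety this is the inequality conjectured by Mukai, which Casagrande \cite{Cas} proved in the toric case. It is also what a theorem of White's type would give. Indeed, suppose that an $(n-1)$--dimensional polytope with basic facets and $n+\rho$ vertices is a Cayley polytope of $a$ summands. Omitting a summand leaves a face with at most $n-1$ vertices. So each summand has at least $\rho+1$ vertices, and $a(\rho+1)\le n+\rho$.

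The truth is different. For $\rho\ge1$ let $\delta(\rho)$ be the upper limit of $\mld(X)/\dim X$ as $\dim X\to\infty$, where $X$ runs over the isolated $\Q$--Gorenstein toric singularities with class group of rank $\rho$. Inequality \eqref{eq:mukai} predicts $\delta(\rho)=1/(\rho+1)$.

\begin{theorem}\label{thm:rank}
Let $X$ be an isolated $\Q$--Gorenstein toric singularity of dimension $n$ with class group of rank at least $k\ge1$. Then
\begin{equation}\label{eq:plotkin}
 \mld(X)\le\frac{2^{k-2}}{2^k-1}\,(n+k).
\end{equation}
Moreover
\[
 \delta(1)=\frac12,\qquad\delta(2)=\frac13,\qquad\delta(3)=\frac27,\qquad
 \delta(\rho)\ge\frac1{5\sqrt\rho}\quad\text{for all }\rho.
\]
The lower bounds are realized by Gorenstein singularities.
\end{theorem}

\begin{remark}
By \eqref{eq:plotkin}, for each $c>1/4$ the rank of the class group is bounded independently of $n$ once $\mld(X)\ge cn$ and $n$ is large. Our answer to the second question is nevertheless incomplete. We do not determine $\delta(\rho)$ for $\rho\ge4$, and we do not know whether it tends to $0$. We prove nothing about non--toric singularities.
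\end{remark}

The proofs use a compact group attached to $\sigma$, which we treat as a linear code. For simplices this point of view is taken in \cite{BH2}. Inequality \eqref{eq:plotkin} is then the bound of Plotkin \cite{Plotkin}. For Theorem~\ref{thm:class} we combine the Bernoulli function method of \cite{MS,Reid,BH} with a count of the zeros of a trigonometric polynomial. The examples in Theorem~\ref{thm:rank} arise by multiplying a fixed system of weights by many primes.

\section{Lattice cones}\label{sec:cones}

In this section we translate our questions into statements about subgroups of a torus and give the examples needed later. We refer to \cite{CLS} for toric geometry.

Let $\T=\R/\Z$ and let $\{y\}\in[0,1)$ denote the fractional part. For $x\in\T^m$ put
\[
 \age(x)=\sum_i\{x_i\},\qquad \wt(x)=\#\{i:x_i\ne0\},\qquad s(x)=\sum_ix_i\in\T.
\]
Then
\begin{equation}\label{eq:age}
 \age(x)+\age(-x)=\wt(x).
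\end{equation}

\begin{definition}
The \emph{group of $\sigma$} is $G=\{x\in\T^m:\sum x_iv_i\in N\}$.
\end{definition}

This is a closed subgroup of dimension $\rho$, dual to the class group. Its Lie algebra is the space of linear relations among the $v_i$. The lattice $N$ is the quotient by this space of the preimage of $G$ in $\R^m$. So $G$ determines $N$ and $\sigma$. A family $(v_i)_{i\in I}$ is part of a lattice basis if and only if no nonzero element of $G$ is supported in $I$.

\begin{proposition}\label{prop:age}
Let $\sigma$ be isolated and $\Q$--Gorenstein. Then
\[
 \mld(X)=\min\{\age(x):0\neq x\in G\}.
\]
In particular $\wt(x)\ge2\mld(X)$ for all $0\ne x\in G$.
\end{proposition}
\begin{proof}
Let $0\ne x\in G$. If the lattice point $\sum\{x_i\}v_i$ lay in a proper face, this face would contain all $v_i$ with $x_i\ne0$. That is impossible, since the face is basic. Hence the point is interior and $\mld(X)\le\age(x)$.

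Conversely, write an interior lattice point as $v=\sum\lambda_iv_i$ with all $\lambda_i>0$. Let $x\in G$ be the class of $\lambda$. If $x\ne0$, then $\ell(v)\ge\age(x)$. If $x=0$, then $\ell(v)\ge m$, which exceeds the age of every element of the nontrivial group $G$. The last assertion follows from \eqref{eq:age}.
\end{proof}

When $G$ is connected we describe it by its coordinate characters, that is, by Gale duality. All half--spaces below are bounded by hyperplanes through the origin.

\begin{definition}
A family $w_1,\ldots,w_m\in\Z^\rho$, $\rho\geq1$, is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] Every open half--space contains at least two of its members.
\item[(A2)] If $\sum_{j\in J}\mu_jw_j=0$ with $J\neq\varnothing$ and all $\mu_j>0$, then $(w_j)_{j\in J}$ generates $\Z^\rho$.
\end{enumerate}
It is \emph{$t$--spread} if every open half--space contains at least $t$ members and every subfamily which does not generate $\Z^\rho$ omits at least $2t$ members.
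\end{definition}

\begin{proposition}\label{prop:gale}
For an admissible family there is an isolated cone of dimension $m-\rho$ with group
\[
 G=\{(\langle\theta,w_1\rangle,\ldots,\langle\theta,w_m\rangle):\theta\in\T^\rho\}\cong\T^\rho.
\]
If $\sum w_i=0$, then it is Gorenstein and $\mld(X)=\min_{\theta\ne0}\sum_i\{\langle\theta,w_i\rangle\}$.
\end{proposition}
\begin{proof}
By (A1), any $m-1$ of the vectors span $\R^\rho$ positively. So they satisfy a relation with all coefficients positive, and by (A2) they generate $\Z^\rho$. Therefore
\[
 N=\Z^m/\{(\langle\theta,w_i\rangle)_i:\theta\in\Z^\rho\}
\]
is a lattice. Let $v_i$ be the image of $e_i$ and let $\sigma$ be the cone generated by the $v_i$. The $x\in\T^m$ with $\sum x_iv_i\in N$ form the stated group $G$.

The value vectors of linear forms on $(v_i)$ are exactly the linear relations among the $w_i$. So the positive relations above show that $\sigma$ is strictly convex and that each $v_i$ lies in a face containing no other $v_j$. For a proper face, let $J$ index the generators outside it. A supporting form gives a positive relation on $J$. By (A2), no nonzero element of $G$ vanishes on $J$. Hence the generators in the face are part of a basis. In particular the $v_i$ are the primitive ray generators. If $\sum w_i=0$, the sum of the coordinates descends to $N$, and Proposition~\ref{prop:age} applies.
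\end{proof}

\begin{example}\label{ex:segre}
Take each of $e_1,\ldots,e_\rho,-\sum e_i$ exactly $a\ge2$ times. This family is admissible. It gives the cone over $(\PP^{a-1})^{\rho+1}$, with $n=(\rho+1)a-\rho$ and $\mld=a$. So equality holds in \eqref{eq:mukai}. For $\rho=1$ this is series (iv).

The weights of series (v) are admissible too, since each positive weight is prime to each negative one. For $\theta\neq0$ the age is $d-1+\{(p+q)\theta\}+\{-p\theta\}+\{-q\theta\}$. The last three terms add up to a positive integer, which is $1$ for small negative $\theta$. Hence $\mld=d$.
\end{example}

\begin{example}\label{ex:seven}
In $\Z^3$ let $e=(1,1,1)$, $u_1=(1,2,3)$, $u_2=(3,1,2)$ and $u_3=(2,5,1)$. We claim that the seven vectors
\[
 e_1,\ e_2,\ e_3,\ e,\ -u_1,\ -u_2,\ -u_3
\]
form an admissible $2$--spread family.

Any three of the first four form a basis. Any two of them generate the kernel of one of the forms $x$, $y$, $z$, $x-y$, $y-z$, $z-x$. The values of these forms on $(u_1,u_2,u_3)$ are
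\[
 (1,3,2),\quad(2,1,5),\quad(3,2,1),\quad(-1,2,-3),\quad(-1,-1,4),\quad(2,-1,-1).
\]
Each triple consists of nonzero, pairwise coprime numbers. For $v=e_1,e_2,e_3,e$ the numbers $|\det(v,u_i,u_j)|$, $i<j$, are
\[
 (1,13,9),\quad(7,5,1),\quad(5,1,13),\quad(3,7,5),
\]
and $\det(u_1,u_2,u_3)=32$. So any three of the seven vectors are linearly independent, and any four generate $\Z^3$. This gives (A2) and the second condition on the spread.

Each $u_i$ is a positive combination of $e_1,e_2,e_3$, and
\[
 u_1=e+e_2+2e_3,\qquad u_2=e+2e_1+e_3,\qquad u_3=e+e_1+4e_2.
\]
Hence any six of the vectors span $\R^3$ positively, which gives (A1).
\end{example}

\begin{example}\label{ex:lines}
Let $q$ be a prime and $1\le\rho\le q^2$. We construct an admissible $(q/2)$--spread family of $q^2+\rho$ vectors in $\Z^\rho$. We use the fact, familiar from superimposed codes \cite{KS}, that a line in $\F_q^2$ is not covered by fewer than $q$ points and other lines.

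Let $\Sigma_0$ be the fan of $\PP^{q^2-1}$, with rays indexed by $\F_q^2$. Choose distinct lines $F_1,\ldots,F_\rho\subset\F_q^2$. Let $\Sigma_j$ be the star subdivision of $\Sigma_{j-1}$ at the cone spanned by $F_j$, and call the new ray $f_j$. For $S\subset\F_q^2$ and $I\subset\{1,\ldots,j\}$ we claim that $S\cup\{f_i:i\in I\}$ spans a cone of $\Sigma_j$ provided that
\[
 S\cup\bigcup_{i\in I}F_i\ne\F_q^2\qquad\text{and}\qquad
 F_h\not\subset S\cup\bigcup_{i\in I,\ i>h}F_i\quad\text{for all }h\le j.
\]
The case $S=F_{j+1}$, $I=\varnothing$ shows that the next subdivision is defined.

The claim is clear for $j=0$. If $j\notin I$, the set spans a cone of $\Sigma_{j-1}$ by induction. This cone survives because $F_j\not\subset S$. If $j\in I$, the induction hypothesis applies to $S\cup F_j$ and $I\setminus\{j\}$. Since $F_j\not\subset S$, our set spans a cone in the subdivision of the resulting cone. This proves the claim. In particular, any set of fewer than $q$ rays spans a cone of $\Sigma_\rho$.

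The toric variety $Y$ of $\Sigma_\rho$ is smooth and projective, of Picard rank $\rho+1$. Let $u_i$ be its ray generators and let $L=\sum a_iD_i$ be an ample divisor with primitive class. The vectors $v_i=(u_i,a_i)$ generate a cone $\sigma$ whose proper faces map isomorphically to the cones of $\Sigma_\rho$. So $\sigma$ is isolated, and its class group is $\mathrm{Pic}(Y)/\Z L\cong\Z^\rho$. Let $w_i\in\Z^\rho$ be the class of $D_i$. These are the coordinate characters of $G$.

A positive relation on $J$ defines a proper face with generators $v_i$, $i\notin J$. This face is basic, which gives (A2). A nonzero element of $G$ is not supported in a proper face, so it has weight at least $q$. Thus a subfamily which does not generate omits at least $q$ members. Finally, each $0\neq\theta\in\R^\rho$ gives a relation $\sum\langle\theta,w_i\rangle v_i=0$. If the $v_i$ with positive coefficient lay in a proper face, then so would all $v_i$ in the relation. This contradicts their linear independence. So every open half--space contains at least $q$ of the $w_i$.
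\end{example}

The last two examples need not be $\Q$--Gorenstein. They serve as input for Proposition~\ref{prop:primes}.

\section{Bernoulli functions}\label{sec:bernoulli}

Put $B_1(y)=\{y\}-\frac12$ for $0\ne y\in\T$ and $B_1(0)=0$. We need the pairing statement of \cite{MS,BH} without a coprimality assumption. This version is known, see \cite[\S5]{Reid}. We include a short proof.

\begin{proposition}\label{prop:pairing}
Let $c_1,\ldots,c_t\in\Q/\Z$ satisfy $\sum_iB_1(kc_i)=0$ for all $k\in\Z$. Then every $c$ occurs among the $c_i$ as often as $-c$.
\end{proposition}
\begin{proof}
Let $r$ be a common denominator and put $f(k)=\sum_i\sin(2\pi kc_i)$ for $k\in\Z/r\Z$. By the linear independence of characters it suffices to show that $f=0$. The Fourier series $B_1(y)=-\frac1\pi\sum_{j\ge1}\sin(2\pi jy)/j$ gives
\[
 \sum_{j\ge1}\frac{f(jk)}j=0\qquad\text{for all }k.
\]
We prove $f(k)=0$ by induction on the order $e$ of $k$. For $e\le2$ this holds because $f$ is odd. For $e\ge3$ the function $j\mapsto f(jk)$ is odd and has period $e$. By induction it vanishes unless $j$ is prime to $e$. So $f(jk)=\sum_\chi\gamma_\chi\chi(j)$, where $\chi$ runs over the odd Dirichlet characters modulo $e$. The displayed identity for $hk$ reads $\sum_\chi\gamma_\chi L(1,\chi)\chi(h)=0$, and this holds for every $h$. Since $L(1,\chi)\ne0$ by Dirichlet's theorem, all $\gamma_\chi$ vanish.
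\end{proof}

\begin{proposition}\label{prop:finite}
Let $0\ne H\subset\T^n$ be a finite subgroup with $\age(x)>(n-1)/2$ for all $0\ne x\in H$. Then, after permuting the coordinates, $H$ is generated by one of the vectors {\rm(i)}, {\rm(ii)}, {\rm(iii)} of Theorem~\ref{thm:class}.
\end{proposition}
\begin{proof}
By \eqref{eq:age} every nonzero element has weight $n$. So each coordinate embeds $H$ in $\T$. Hence $H$ is cyclic of some order $r$, and all coordinates of a generator $x$ have order $r$. Put $s=s(x)$. If $kx\ne0$, then by \eqref{eq:age}
\[
 \sum_iB_1(kx_i)=\age(kx)-\frac n2\in\Bigl(-\frac12,\frac12\Bigr),
\]
and this number is congruent to $ks-n/2$ modulo $1$.

Let $n$ be odd. Then $ks\ne0$ whenever $kx\neq0$, and the sum equals $B_1(ks)$. So $s$ has order $r$, and Proposition~\ref{prop:pairing} applies to $x_1,\ldots,x_n,-s$. This family splits into pairs with sum zero. For $r>2$ this holds because no member is its own negative, and for $r=2$ it is obvious. Choosing the generator with $s=1/r$ gives (ii).

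Let $n$ be even. Then $ks\ne\frac12$ for all $k$, so $s$ has odd order. The representative of $y\neq\frac12$ in $(-\frac12,\frac12)$ is $B_1(2y)-B_1(y)$. Hence Proposition~\ref{prop:pairing} applies to $x_1,\ldots,x_n,s,-2s$. If $s=0$, the $x_i$ split into pairs as before and we get (i). If $s\ne0$, then $r>2$ and no member is its own negative. So the whole family splits into pairs, and $s$ is not paired with $-2s$. Thus $x$ consists of $2s$, $-s$ and pairs. In particular $s$ has order $r$, and we get (iii).
\end{proof}

For Theorem~\ref{thm:rank} we need averages over primes. Let $\mathcal P(T)$ be the set of primes in $(T,2T]$, and put
\[
 F_T(y)=\frac1{|\mathcal P(T)|}\sum_{p\in\mathcal P(T)}\{py\}.
\]
Let $\|y\|$ be the distance from $y$ to $\Z$. We use Vinogradov's theorem in the following form. It combines the minor arc estimate with the major arc formula, see \cite[Chapters 25 and 26]{Dav}.

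\begin{theorem}\label{thm:vinogradov}
For every $\gamma>0$ there is a $K'$ such that, for all large $T$, the inequality
\[
 \Bigl|\sum_{p\in\mathcal P(T)}e^{2\pi ipy}\Bigr|\ge\gamma\,|\mathcal P(T)|
\]
implies $\|qy\|\le K'/T$ for some integer $1\le q\le K'$.
\end{theorem}

\begin{proposition}\label{prop:average}
For $0<\eps<1/3$ there is an integer $K\geq1$ with the following property. Let $0<\eta\le\eps/(4K)$, let $T$ be large, and suppose that $F_T(y)<\frac12-\eps$. Then $y=b/q+\beta$ with a reduced fraction $b/q$, $1\le q\le K$, and $T|\beta|\le K$. Moreover $q=1$ or $T|\beta|>\eta$.
\end{proposition}
\begin{proof}
Choose a real trigonometric polynomial $g$ with $g(y)\le\{y\}$ for all $y$ and with constant term greater than $\frac12-\frac\eps2$. Averaging $g(py)$ shows that $hy$ satisfies the hypothesis of Theorem~\ref{thm:vinogradov} for some $1\le h\le\deg g$, with $\gamma$ depending only on $g$. This gives the first assertion.

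Suppose that $2\le q\le K$ and $T|\beta|\le\eta$. For $p\in\mathcal P(T)$ we have $|p\beta|\le\eps/(2K)$, and hence $\{py\}=\{pb/q\}+p\beta$. The primes are equidistributed among the units modulo $q$, so the average of $\{pb/q\}$ tends to $\frac12$. Thus $F_T(y)\ge\frac12-\eps$ for large $T$, a contradiction.
\end{proof}

\section{The proofs}

We begin with the bound of Plotkin, which enters both main theorems.

\begin{proposition}\label{prop:plotkin}
If $1\le k\le\rho$, then $G$ contains a nonzero element of weight at most $\frac{2^{k-1}}{2^k-1}(n+k)$.
\end{proposition}
\begin{proof}
Choose $n+k$ generators which span $N_\R$. Their linear relations give a $k$--dimensional torus in $G$. Its $2$--torsion subgroup has order $2^k$, and each of the $n+k$ coordinates is nonzero on at most half of this subgroup. Now average the weight over the $2^k-1$ nonzero elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
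The listed singularities have the stated minimal log--discrepancies. For (i)--(iii) this follows from Proposition~\ref{prop:age}, because each pair contributes $1$ to every age. For (iv) and (v) see Example~\ref{ex:segre}.

Assume now that $\mld(X)>(n-1)/2$. By Proposition~\ref{prop:age} every nonzero element of $G$ has weight at least $n$. Since $\frac23(n+2)<n$ for $n\ge5$, Proposition~\ref{prop:plotkin} gives $\rho\le1$. If $\rho=0$, we conclude by Proposition~\ref{prop:finite}.

Let $\rho=1$. Number the generators $v_0,\ldots,v_n$ and let $\sum w_iv_i=0$ be the primitive integral relation. Applying $\ell$ gives $\sum w_i=0$. The identity component of $G$ is the circle $G^\circ=\{\theta w:\theta\in\T\}$, and $s$ vanishes on it. No $w_i$ is zero, since otherwise the remaining generators would span a non--simplicial facet. Each sign occurs at least twice, since the $v_i$ span distinct rays of $\sigma$. With $W=\max|w_i|$ we therefore have
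\begin{equation}\label{eq:W}
 \sum_i|w_i|>2W.
\end{equation}
A nonzero element of $G$ has at most one zero coordinate. In particular the $w_i$ are pairwise coprime.

The groups $G_i=\{x\in G:x_i=0\}$ are finite. After deleting the $i$th coordinate, each is trivial or is described by Proposition~\ref{prop:finite}. Define a function on $G$ by
\[
 \Phi(x)=\sum_{i=0}^n\sin(2\pi x_i)-
 \begin{cases}
 \sin(2\pi s(x)),&n\text{ odd},\\
 \sin(4\pi s(x))-\sin(2\pi s(x)),&n\text{ even}.
 \end{cases}
\]
From the shape of (i)--(iii) we see that $\Phi$ vanishes on every $G_i$.

For $x\in G$ the function $\phi_x(\theta)=\Phi(x+\theta w)$ is a trigonometric polynomial of degree at most $W$. Unless it vanishes identically, it has at most $2W$ zeros in $\T$, counted with multiplicity. The coset $x+G^\circ$ meets $G_i$ in $|w_i|$ points. If $x\notin G^\circ$, then these sets are disjoint for different $i$. By \eqref{eq:W},
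\begin{equation}\label{eq:vanish}
 \phi_x\equiv0\qquad\text{for all }x\in G\setminus G^\circ.
\end{equation}

\emph{Let $n=2d+1$.} On a group of type (ii) the character $s$ is injective. So $G_i\cap G^\circ=0$, which means that $w_i=\pm1$ for all $i$. Suppose that $x\in G\setminus G^\circ$. The constant term of $\phi_x$ is $-\sin(2\pi s(x))$, so \eqref{eq:vanish} gives $2s(x)=0$. The coset $x+G^\circ$ contains one element of each $G_i$. These $n+1$ elements are distinct, and they have order $2$ because $s$ is injective on $G_i$. But a coset of a circle contains at most two elements of order $2$. Hence $G=G^\circ$, and $X$ belongs to series (iv).

\emph{Let $n=2d$.} The $w_i$ are odd in number and have sum zero, so $W\ge2$. By coprimality only one of them has absolute value $W$. So no $\phi_x$ vanishes identically, and \eqref{eq:vanish} gives $G=G^\circ$.

We may assume that $w_0=W$. If $W=2$, all other weights are $\pm1$ and we obtain (v) with $p=q=1$. Let $W>2$. The group $G_0$ is generated by $w/W$, and it has type (i) because $s$ vanishes on it. So $w_1,\ldots,w_n$ split into pairs with sums $0$, $W$ or $-W$. By coprimality a pair with sum $0$ is $(1,-1)$. If $j$ pairs have sum $W$, then $j+1$ pairs have sum $-W$. In each of these $2j+1$ pairs both entries have the same sign.

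The odd function $\phi_0(\theta)=\sum_i\sin(2\pi w_i\theta)$ vanishes to order at least $3$ at $0$, since $\sum w_i=0$. The groups $G_i$ supply
\[
 \sum_i(|w_i|-1)=W-1+(2j+1)(W-2)
\]
further zeros. There are at most $2W$ zeros in all, so $(2j+1)(W-2)\le W-2$. Hence $j=0$, and $X$ belongs to series (v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polytope}]
Clearly (3) implies (2). An interior lattice point of $k(\Delta_1*\dots*\Delta_d)$ has its first $d$ coordinates positive and with sum $k$. So (2) implies (1).

Assume (1). If $\Delta$ is a simplex, apply Theorem~\ref{thm:BH}. Otherwise the cone over $\Delta$ is isolated and non--simplicial, has dimension $2d$, and has $\mld\ge d$. By Theorem~\ref{thm:class} it belongs to series (v). The $2d+1$ vertices of the polytope displayed in (3) generate $\Z^{2d}$, and their relation has coefficients $p+q,-p,-q,(\pm1)^{d-1}$. So the two cones have the same group, and the polytopes are isomorphic.
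\end{proof}

The next proposition turns a spread family into Gorenstein singularities of large minimal log--discrepancy.

\begin{proposition}\label{prop:primes}
Let $w_1,\ldots,w_k\in\Z^\rho$ be admissible and $t$--spread. Then there is a sequence of isolated Gorenstein toric singularities $X_\nu$ with class group $\Z^\rho$ such that $\dim X_\nu\to\infty$ and
\[
 \liminf_\nu\frac{\mld(X_\nu)}{\dim X_\nu}\ge\frac tk.
\]
\end{proposition}
\begin{proof}
We replace each $w_i$ by many positive multiples of itself. Fix $0<\eps<1/3$ and take $K$ and $\eta$ as in Proposition~\ref{prop:average}. By decreasing $\eta$ we can arrange the following for all $T>0$. Suppose that $(w_i)_{i\in Z}$ generates $\Z^\rho$ and that $\|\langle\theta,w_i\rangle\|\le\eta/T$ for $i\in Z$. Then $\theta\in\T^\rho$ has a representative in $\R^\rho$ with
\begin{equation}\label{eq:small}
 |\langle\theta,w_i\rangle|\le\frac{\eps}{2T}\qquad\text{for all }i.
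\end{equation}
Indeed, each unit vector is a fixed integral combination of the $w_i$ with $i\in Z$.

Fix $R>K/\eta$ and an integer $L\ge k/\eps$. For large $T$ put $T_l=R^lT$, $l=1,\ldots,L$.

\emph{Step 1.} We claim that for every $0\ne\theta\in\T^\rho$
\begin{equation}\label{eq:mean}
 \sum_{l=1}^L\sum_{i=1}^kF_{T_l}(\langle\theta,w_i\rangle)\ge(1-3\eps)Lt.
\end{equation}
Put $y_i=\langle\theta,w_i\rangle$. Call $l$ \emph{bad for $i$} if $y_i=b/q+\beta$ with $q\le K$ and $\eta<T_l|\beta|\le K$. For $T>2K^3$ the fraction $b/q$ is determined by $y_i$, independently of $l$. Since $R>K/\eta$, at most one $l$ is bad for a given $i$. So at least $L-k$ values of $l$ are bad for no $i$. Fix such a value and let $Z=\{i:\|y_i\|\le\eta/T_l\}$. By Proposition~\ref{prop:average} we have $F_{T_l}(y_i)\ge\frac12-\eps$ for $i\notin Z$.

If $(w_i)_{i\in Z}$ does not generate $\Z^\rho$, then at least $2t$ indices lie outside $Z$. If it does, represent $\theta$ as in \eqref{eq:small}, with $T_l$ in place of $T$. At least $t$ of the numbers $\langle\theta,w_i\rangle$ are then negative, and for these $F_{T_l}(y_i)\ge1-\eps$. In both cases $\sum_iF_{T_l}(y_i)\ge(1-2\eps)t$. Summing over $l$ gives \eqref{eq:mean}.

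\emph{Step 2.} Let $M=\lfloor T^{1/4}\rfloor$. For each pair $(i,l)$ draw $M$ primes independently and uniformly from $\mathcal P(T_l)$. With probability tending to $1$ as $T\to\infty$, all $kLM$ primes are distinct.

Let $F_{i,l}(y)$ be the average of $\{py\}$ over the sample. The function $F_{i,l}-F_{T_l}$ is right continuous, and it is affine between consecutive fractions of denominator at most $2T_L$. To bound it we need only consider its values and left limits at $O(T^2)$ points. By Hoeffding's inequality \cite{Hoeffding}, each of these exceeds $\eps$ in absolute value with probability at most $2e^{-2\eps^2M}$. So for large $T$ we can choose distinct primes such that
\begin{equation}\label{eq:sample}
 F_{i,l}(y)\ge F_{T_l}(y)-\eps\qquad\text{for all }i,l,y.
\end{equation}
Let $C_i$ be the list of the $LM$ primes drawn for $i$.

\emph{Step 3.} We enlarge the lists to achieve the Gorenstein condition. By (A1) there are positive integers $\mu_i$ with $\sum\mu_iw_i=0$. Let $D$ be an integer bounding $k$, the $\mu_i$, and the absolute values of all maximal minors of $(w_i)$. We may assume that $T>D$.

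Add at most $k\cdot D!$ copies of $1$ to each list. We can do this so that the sums $S_i$ of the lists satisfy $S_i\equiv-1\pmod{D!}$ and the ratios $S_i/\mu_i$ are distinct. Let $\Pi$ be the finite set of primes $p>D$ which have been drawn or which divide some $\mu_iS_j-\mu_jS_i$ with $i\ne j$.

Choose a large multiple $\lambda$ of $D!$ such that none of the numbers $z_i=\lambda\mu_i-S_i>0$ is divisible by a prime in $\Pi$. This is possible by the Chinese remainder theorem, since each $p\in\Pi$ excludes at most $k<p$ residues of $\lambda$. We have $z_i\equiv1\pmod{D!}$. A common prime divisor of $z_i$ and $z_j$ would divide $\mu_iS_j-\mu_jS_i$ and so would lie in $\Pi$. Hence the $z_i$ are pairwise coprime.

Add $z_i$ to $C_i$. Now all entries of all lists are pairwise coprime and have no prime factor $\le D$. The family
\[
 \mathcal W=(cw_i:1\le i\le k,\ c\in C_i)
\]
has sum $\lambda\sum\mu_iw_i=0$. It has $kLM+O(1)$ members as $T\to\infty$.

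\emph{Step 4.} We check that $\mathcal W$ is admissible. Condition (A1) is inherited. Consider a subfamily with a positive relation, and let $J$ be the set of indices $i$ occurring in it. Then $(w_i)_{i\in J}$ has a positive relation, so it generates $\Z^\rho$. We must show that the subfamily spans $\F_p^\rho$ for every prime $p$.

This is clear if $p$ divides none of its multipliers. Otherwise $p>D$, and $p$ divides exactly one multiplier, which belongs to some $C_j$. Because of the positive relation, the $w_i$ with $i\in J\setminus\{j\}$ still span $\R^\rho$. They have a nonzero maximal minor of absolute value at most $D$, so they span $\F_p^\rho$. This proves (A2).

By Proposition~\ref{prop:gale}, the family $\mathcal W$ defines an isolated Gorenstein toric singularity $X$ of dimension $kLM+O(1)$ with class group $\Z^\rho$. By \eqref{eq:mean} and \eqref{eq:sample},
\[
 \mld(X)\ge LM\bigl((1-3\eps)t-k\eps\bigr).
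\]
It remains to let $T\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Inequality \eqref{eq:plotkin} follows from Propositions~\ref{prop:age} and~\ref{prop:plotkin}. It gives $\delta(1)\le\frac12$, $\delta(2)\le\frac13$ and $\delta(3)\le\frac27$. The first two values are attained by Example~\ref{ex:segre}. The third is attained by Proposition~\ref{prop:primes}, applied to Example~\ref{ex:seven}.

For general $\rho$, Bertrand's postulate gives a prime $q$ with $\sqrt\rho\le q\le2\sqrt\rho$. Proposition~\ref{prop:primes} and Example~\ref{ex:lines} yield
\[
 \delta(\rho)\ge\frac q{2(q^2+\rho)}\ge\frac1{5\sqrt\rho}.\qedhere
\]
\end{proof}

\end{document}
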